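\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\av}{av}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathcal H}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\O{{\mathcal O}}
\def\S{{\mathcal S}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}

\title{Three-body scattering with a short-range and a scaling-critical potential: incompleteness and the inverse-square threshold}
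\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that asymptotic completeness can fail at all positive energies for three particles in $\R^d$ when one pair potential is short-range and a second one is smooth, bounded and arbitrarily small in $L^p$. For $d\ge7$ the exponent $p$ can be taken below the scaling-critical value $d/2$. For $d\ge3$, $p=(d+1)/2$ and small potentials, we also find the exact decay of the short-range potential that restores completeness: it is $|x|^{-2}$.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is asymptotic completeness for the three-body Schr\"odinger operator when the decay of one pair potential is measured pointwise and the decay of another by a Lebesgue norm.

In the two-body problem these two kinds of decay can be mixed freely. The following statement is due to Agmon \cite{Agm} when $V_2=0$, and to Ionescu-Schlag \cite[Theorem 1.3 and Proposition 1.4]{IoSc} in general.

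\begin{proposition}[Two-body completeness]
\label{prop_two}
Let $V_1,V_2$ be bounded real functions on $\R^d$ such that $|V_1(x)|\lesssim\<x\>^{-\mu}$ with $\mu>1$ and $V_2\in L^{(d+1)/2}$. Then $-\Delta+V_1+V_2$ has no singular continuous spectrum, and its wave operators exist and are complete.
\end{proposition}

The Lebesgue part rests on the uniform Sobolev estimate of Kenig-Ruiz-Sogge \cite{KRS}. For $d\ge3$ and a potential that is small in $L^{d/2}$, the same estimate and Kato's theory \cite{Kat} show that the operator is unitarily equivalent to $-\Delta$.

For three or more particles, each kind of decay has its own theory:
\begin{itemize}
\item if all pair potentials are $O(|x|^{-\mu})$ with $\mu>1$, completeness was proved by Enss \cite{Ens} for three particles, and by Sigal-Soffer \cite{SiSo} and Graf \cite{Gra} in general;
\item if all of them are small in $L^{p_1}\cap L^{p_2}$ with $p_1<d/2<p_2$, it was proved by Iorio-O'Carroll \cite{IoOC}. For large potentials and three particles, under spectral assumptions, see \cite{Fad,GiMo}.
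\end{itemize}
Proposition \ref{prop_two} suggests that there should be one many-body theorem containing both statements. We prove that there is none: a short-range potential and a small bounded $L^{d/2}$ potential can together open new scattering channels. We then determine how fast the first potential must decay to be compatible with the whole class $L^{(d+1)/2}$ of Proposition \ref{prop_two}.

\medskip\noindent{\it Notation}. We write $\<x\>=(1+|x|^2)^{1/2}$ and $D=-i\partial$. A norm without subscript is an $L^2$ norm or an operator norm on $L^2$. The spectral measure of $H$ is $E_H$, and $\H_{\rm pp}(H)$ is the closed span of its eigenvectors. The mean of a $2\pi$-periodic function $h$ is $\av(h)$. The letter $\eta$ in $t^{-1-\eta}$ is a positive number which may decrease from line to line.

\subsection{Main results}
We fix $d\ge3$ and arbitrary masses $m_1,m_2,m_3>0$. Let $H_0$ be the kinetic energy with the centre of mass removed, acting on $L^2(\R^{2d})$, and let
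$$
H=H_0+V_{12}(x_1-x_2)+V_{13}(x_1-x_3)
$$
with bounded real potentials. For a pair $\alpha$, write $H_\alpha=H_0+V_\alpha=h_\alpha\otimes1+1\otimes T_\alpha$, where $h_\alpha$ is the two-body Hamiltonian. Let $P_\alpha$ be the projection onto $\H_{\rm pp}(h_\alpha)\otimes L^2(\R^d)$, and put $P_0=1$. The wave operators are
$$
\Omega_\alpha^\pm=\mathop{\mathrm{s\text{-}lim}}_{t\to\pm\infty}e^{itH}e^{-itH_\alpha}P_\alpha,\qquad \alpha=0,\,12,\,13 .
$$
They exist for all potentials considered below (see Subsection \ref{sub_coord}). Let $\H^\pm$ be the closed span of $\H_{\rm pp}(H)$ and their ranges. We call $H$ {\it complete on} $I\subset\R$ if $\Ran E_H(I)\subset\H^+\cap\H^-$. Finally, set
$$
p(\mu)=1+(d-1)\frac{1+\mu}{4+\mu},\qquad\text{so that}\qquad p(1)=\frac{2d+3}5,\quad p(2)=\frac{d+1}2 .
$$

\begin{theorem}
\label{thm_neg}
Let $1<\mu<2$, $p>p(\mu)$ and $\delta>0$. There are real $V_{12},V_{13}\in C^\infty(\R^d)$ with
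\begin{equation}
\label{small}
\norm{\<x\>^\mu V_{12}}_{L^\infty}\le\delta,\qquad \norm{V_{13}}_{L^p}+\norm{V_{13}}_{L^\infty}\le\delta,
\end{equation}
such that the wave operators exist and the following holds for both signs. The space $(\H^\pm)^\perp$ contains a reducing subspace on which $H$ is unitarily equivalent to multiplication by $\lambda$ on $L^2((0,\infty),d\lambda;\ell^2)$. In particular, $H$ is not complete on any open interval of positive energies.
\end{theorem}

The inequality $p(\mu)<d/2$ is equivalent to $\mu<2-6/d$. Hence the examples reach below the scaling-critical exponent.

\begin{corollary}
\label{cor_crit}
Let $d\ge7$ and $1<\mu<2-6/d$. There is $p<d/2$ such that completeness fails for some smooth potentials satisfying \eqref{small} with arbitrarily small $\delta$.
\end{corollary}

For small $\delta$, the potential $V_{13}$ of this corollary satisfies the hypothesis of \cite{IoOC}, and $h_{13}$ is unitarily equivalent to the free Hamiltonian. The potential $V_{12}$ satisfies the hypothesis of \cite{Ens,SiSo}. The system becomes complete if either of them is removed.

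Our second theorem shows that the condition $\mu<2$ cannot be dropped.

\begin{theorem}
\label{thm_pos}
Let $I\subset(0,\infty)$ be a compact interval. There is $\delta>0$ such that $H$ is complete on $I$ whenever \eqref{small} holds with $\mu=2$ and $p=(d+1)/2$.
\end{theorem}

Since $p(\mu)<(d+1)/2$ for $\mu<2$, the two theorems give a sharp threshold.

\begin{corollary}
\label{cor_thr}
Let $\mu>1$, $p=(d+1)/2$, and let $I\subset(0,\infty)$ be a compact interval with non-empty interior. There exists $\delta>0$ such that \eqref{small} implies completeness on $I$ if and only if $\mu\ge2$.
\end{corollary}

\begin{remark}
The closest earlier results are those of Yafaev, who constructed extra channels for two-body potentials with direction-dependent decay \cite{Yaf1} and for long-range three-body systems \cite{Yaf2}. From these papers we take the scheme of building a self-similar approximate solution which spreads more slowly than $t$, and then applying Cook's method. In \cite{Yaf1} the two-body operator is itself incomplete. In \cite{Yaf2} the potentials decay more slowly than allowed in Derezi\'nski's theorem \cite{Der}. In Theorem \ref{thm_neg}, with $p\le(d+1)/2$, every pair potential is covered by Proposition \ref{prop_two}.
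\end{remark}

\begin{remark}
The mechanism is as follows. A potential of size $1/t$ has a non-integrable effect on a particle that stays in its support up to time $t$. A free particle needs a tube of width $t^{1/2}$ for this, and that is the origin of the exponent $(d+1)/2$. We choose $V_{12}$ to be a slowly varying grating which gives the relative motion of the pair $12$ a negative effective mass. The spreading of this motion then cancels the spreading of the centre of mass of the pair. As a result, particle $1$ stays in a tube of width $t^a$ with $a<1/2$. The use of a negative mass to cancel quantum spreading is known in measurement theory; see \cite{TsCa}.
\end{remark}

\begin{remark}
We do not know whether $p(\mu)$ is optimal for $1<\mu<2$, or whether Corollary \ref{cor_crit} has an analogue for $3\le d\le6$. Theorem \ref{thm_pos} is a result for small potentials, and we make no positive claim for large ones.
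\end{remark}

The paper is arranged as follows. Section \ref{sec_pre} fixes coordinates and constructs the grating. Section \ref{sec_packet} solves the resulting effective equation by a wave packet that follows a stable self-similar orbit. Section \ref{sec_channel} combines these to prove Theorem \ref{thm_neg}. Theorem \ref{thm_pos} is proved in Section \ref{sec_pos}, by a Birman-Schwinger argument based on the uniform Sobolev estimate when the pair $13$ is fast, and by a positive commutator when it is slow. The standard results used there are stated in Appendix \ref{app}.

\section{Preliminaries}
\label{sec_pre}

\subsection{Coordinates and wave operators}
\label{sub_coord}
Put
$$
y=\frac{m_1x_1+m_2x_2}{m_1+m_2}-x_3,\qquad z=\frac{m_2}{m_1+m_2}(x_1-x_2).
$$
Then $x_1-x_3=y+z$. After multiplying $H$ by a positive constant, we have
\begin{equation}
\label{model}
H=-\Delta_y-A\Delta_z+V(z)+W(y+z),
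\end{equation}
where $A>0$ depends only on the masses, and $V,W$ are rescaled versions of $V_{12},V_{13}$.

The wave operators exist if each potential is bounded and lies in $L^r$ for some $2\le r<d$. This is the argument of Hack \cite{Hac}. If $\phi$ is an eigenfunction of $h_\alpha$ and $f\in\S(\R^d)$, then for the other pair $\alpha'$,
$$
\norm{V_{\alpha'}(\phi\otimes e^{-itT_\alpha}f)}\lesssim\norm{V_{\alpha'}}_{L^r}\norm{\phi}\,\norm{e^{-itT_\alpha}f}_{L^{2r/(r-2)}}\lesssim|t|^{-d/r},
$$
which is integrable at infinity. The free channel is treated in the same way. This covers \eqref{small} with $\mu>1$ and $p\le(d+1)/2$.

\subsection{A grating with negative effective mass}
\label{sub_grating}
Here $z\ge1$ is a real variable and $1<\mu<2$. A {\it symbol} is a smooth real function $c(z,\theta)$, $2\pi$-periodic in $\theta$, such that all $(z\partial_z)^j\partial_\theta^lc$ are bounded. Let $\D_m$ be the class of operators
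$$
(Ph)(z,\theta)=\sum_{i=0}^mc_i(z,\theta)\,z^{i-m}h^{(i)}(z)
$$
whose coefficients $c_i$ are symbols. Put
$$
\kappa(z)=z^{-\mu/2},\qquad \vartheta(z)=\int_0^z\kappa,\qquad (\widehat Ph)(z)=(Ph)(z,\vartheta(z)).
$$
The next lemma is a two-scale expansion at a band edge, in the spirit of effective mass theorems such as \cite{AlPi}. Note the sign of the second order term on the right of \eqref{intertwine}.

\begin{lemma}
\label{lem_grating}
Let $\Lambda(z)$ be a symbol independent of $\theta$, with $1\le\Lambda\le2$. There are a smooth real function $V_{\rm osc}(z)=O(z^{-\mu})$, a symbol $c(z)$, and operators
$$
T=T_0+T_1+T_2+T_3,\quad T_j\in\kappa^{-j}\D_j,\qquad E\in\kappa^{-2}\D_4+\kappa^{-3}\D_5,
$$
such that $T_0h=\varphi h$ with $\av(\varphi(z,\cdot)^2)=1$, and
\begin{equation}
\label{intertwine}
(-A\partial_z^2+V_{\rm osc})\widehat T=\widehat T\big(\partial_z\Lambda^{-2}\partial_z+z^{-2}c\big)+\widehat E .
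\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: the periodic problem.} For $g>0$ consider the Whittaker-Hill potential
$$
Q_g(\theta)=-1+2g+4g\cos2\theta+g^2\sin^22\theta .
$$
The odd function $\phi=\sin\theta\,e^{g\sin^2\theta}$ satisfies $\phi''=Q_g\phi$. We have
$$
\phi^{-2}=\big(-\cot\theta\,e^{-2g\sin^2\theta}\big)'-4g\cos^2\theta\,e^{-2g\sin^2\theta}.
$$
Hence a second solution, with $\phi\psi'-\phi'\psi=1$, is
$$
\psi=-\cos\theta\,e^{-g\sin^2\theta}-4g\,\phi\int_0^\theta\cos^2\theta'\,e^{-2g\sin^2\theta'}d\theta'=-\ell\,(\theta\phi+\phi_1).
$$
Here $\ell=4g\av(\cos^2\theta\,e^{-2g\sin^2\theta})>0$, and $\phi_1$ is even and periodic.

So $L_0=-\partial_\theta^2+Q_g$, acting on $2\pi$-periodic functions, has kernel $\C\phi$. Let $R$ be its inverse on $\phi^\perp$, extended by $R\phi=0$. It is symmetric, preserves parity and depends smoothly on $g$. From $L_0\psi=0$ we get $\phi_1=2R\phi'$. Averaging the Wronskian gives $\av(\phi^2)+2\av(\phi\phi_1')=-1/\ell$. Therefore
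\begin{equation}
\label{mass}
-1-2\frac{\av(\phi\phi_1')}{\av(\phi^2)}=\frac1{M(g)},\qquad M(g):=\ell\av(\phi^2)=4g\big(\av(\cos^2\theta\,e^{g\cos2\theta})\big)^2 .
\end{equation}
The last average equals $\frac12\sum_j\av(\cos^j2\theta+\cos^{j+1}2\theta)g^j/j!$, and these coefficients are positive. Thus $M$ is a diffeomorphism of $(0,\infty)$.

{\it Step 2: the expansion.} Define $g(z)=M^{-1}(A\Lambda(z)^2)$. This is a symbol with values in a compact subset of $(0,\infty)$. From now on $g=g(z)$, and we put
$$
V_{\rm osc}(z)=A\kappa(z)^2Q_{g(z)}(\vartheta(z)),\qquad \varphi=\phi/\av(\phi^2)^{1/2}.
$$
On functions of the form $u(z,\vartheta(z))$, the operator $-\partial_z^2+A^{-1}V_{\rm osc}$ acts as $\kappa^2L_0+L_1+L_2$, where
$$
L_1=-(2\kappa\partial_z+\kappa')\partial_\theta,\qquad L_2=-\partial_z^2 .
$$
The operator $L_1$ maps $\kappa^{-j}\D_m$ to $\kappa^{1-j}\D_{m+1}$ and reverses parity in $\theta$. The operator $L_2$ maps $\kappa^{-j}\D_m$ to $\kappa^{-j}\D_{m+2}$ and preserves parity. Define
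\begin{gather*}
T_1=-\kappa^{-2}RL_1T_0,\qquad \mathcal Lh=\av\big(\varphi\,(L_1T_1+L_2T_0)h\big),\\
T_2=-\kappa^{-2}R(L_1T_1+L_2T_0),\qquad T_3=-\kappa^{-2}R(L_1T_2+L_2T_1-T_1\mathcal L).
\end{gather*}
Then $\mathcal L\in\D_2$ and $T_j\in\kappa^{-j}\D_j$. The coefficients of $T_0,T_2$ are odd in $\theta$ and those of $T_1$ are even. So in the definitions of $T_1$ and $T_3$, the operator $R$ is applied to even functions, which are orthogonal to $\varphi$. It follows that
$$
(\kappa^2L_0+L_1+L_2)T-T\mathcal L=(L_1T_3+L_2T_2-T_2\mathcal L)+(L_2T_3-T_3\mathcal L).
$$
The right side belongs to $\kappa^{-2}\D_4+\kappa^{-3}\D_5$.

Finally, $\mathcal L=T_0^*(L_2-L_1\kappa^{-2}RL_1)T_0$ is real and formally symmetric on $L^2(dz)$. Its leading coefficient is the left side of \eqref{mass}. Hence $A\mathcal L=\partial_z\Lambda^{-2}\partial_z+z^{-2}c$ for a symbol $c(z)$. Multiplying the last display by $A$ gives \eqref{intertwine}.
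\end{proof}

\section{Self-similar wave packets}
\label{sec_packet}
In this section $y$ and $z$ are real variables. Fix $1<\mu<2$ and $p>p(\mu)$. Choose $a,b$ with
\begin{equation}
\label{ab}
\frac12<b<\frac3{4+\mu},\qquad 1-b<a<\frac12,\qquad p(1-\ep)>1+(d-1)a,
\end{equation}
where $\ep:=a+b-1>0$. This is possible: take $b$ close to $3/(4+\mu)$ and then $a$ close to $1-b$. Note that $\ep<1/10$. We set
$$
\beta=\frac{b-a}2<\frac1{10},\qquad \sigma=\frac ab,\qquad \nu=\frac{1-\ep}b,\qquad \Lambda(z)=1+\sigma z^{\sigma-1}.
$$
Given $U_0\in\R$ and a real quadratic polynomial $w_0$, put
$$
U(z)=U_0z^{-\nu},\qquad w(r,x)=r^{\ep-1}w_0(r^{-a}x).
$$
The effective Hamiltonian, which depends on a velocity $k$ close to $1$, is
$$
K_k(t)=-\partial_y^2+\partial_z\Lambda^{-2}\partial_z+U(z)+w(kt,y+z).
$$

Below we fix an interval $J\ni1$, a smooth function $Z_k>0$ on $J$, and constants $C_0,t_0$. For a smooth function $F(t,k,y,z)$ defined for $t\ge t_0$ and $k\in J$, we write $F=\O(t^m)$ if it is supported in
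\begin{equation}
\label{supp}
|z-Z_kt^b|\le t^{b-\ep/4},\qquad |y+z|\le C_0t^a,
\end{equation}
and if, for all $i,j,l,l'$ and uniformly in $k$,
$$
\norm{\partial_t^i\partial_k^j\partial_y^l\partial_z^{l'}F}_{L^2(dy\,dz)}\lesssim t^{m+i(\ep-1)+j\ep+(l+l')(b-1)} .
$$

\begin{proposition}
\label{prop_packet}
One can choose $U_0$, $w_0$, an open interval $J\subset(1/2,2)$ containing $1$, $Z_k$ with $Z_1=1$, $C_0$, $t_0$ and $F=\O(1)$ such that $\norm{F(t,k)}\to1$ uniformly in $k$ and
$$
(i\partial_t-K_k(t))F=\O(t^{-1-\eta}).
$$
\end{proposition}

\begin{proof}
{\it Step 1: change of variables.} Replace $y$ by $s=y+z+z^\sigma$. This preserves Lebesgue measure. It turns $\partial_y$ into $\partial_s$ and $\partial_z$ into $\partial_z+\Lambda\partial_s$, so the terms with $\partial_s^2$ cancel. With $S=s/t^a$ and $Z=z/t^b$ we obtain
\begin{equation}
\label{K}
K_k(t)=2\partial_s\partial_z+t^{\ep-1}v_k(S,Z)+\mathcal R,
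\end{equation}
where
\begin{align*}
v_k(S,Z)&=U_0Z^{-\nu}+k^{\ep-1}w_0\big(k^{-a}(S-Z^\sigma)\big),\\
\mathcal R&=\big\{2(\Lambda^{-1}-1)\partial_z+(\Lambda^{-1})'\big\}\partial_s+\partial_z\Lambda^{-2}\partial_z .
\end{align*}

{\it Step 2: a stable orbit.} The curve $s=S_kt^a$, $z=Z_kt^b$ is a classical trajectory of the first two terms of \eqref{K} exactly when
\begin{equation}
\label{orbit}
a(a-1)S_k=2\partial_Zv_k(S_k,Z_k),\qquad b(b-1)Z_k=2\partial_Sv_k(S_k,Z_k).
\end{equation}
Let $v_{SS},v_{SZ},v_{ZZ}$ be the second derivatives of $v_k$ at $(S_k,Z_k)$, and define the even polynomial
$$
\Pi_k(\lambda)=\Big((\lambda-\beta)^2-\frac14-2v_{SZ}\Big)\Big((\lambda+\beta)^2-\frac14-2v_{SZ}\Big)-4v_{SS}v_{ZZ}.
$$

For $k=1$ we take $Z_1=1$ and $w_0(x)=w_1(x-S_1+1)+\frac12w_2(x-S_1+1)^2$. Then
$$
v_{SS}=w_2,\qquad v_{SZ}=-\sigma w_2,\qquad v_{ZZ}=\nu(\nu+1)U_0+\sigma^2w_2-\sigma(\sigma-1)w_1 .
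$$
Choose $w_1=b(b-1)/2$ and $w_2=(5/4-\beta^2)/(2\sigma)$. Next choose $U_0$ so that $4v_{SS}v_{ZZ}=1/2$. Last, choose $S_1$ so that $a(a-1)S_1=-2\nu U_0-2\sigma w_1$. Then \eqref{orbit} holds for $k=1$, and
$$
\Pi_1(\lambda)=(\lambda^2+1)^2-4\beta^2\lambda^2-\frac12,\qquad \Pi_1(0)>0>\Pi_1(i).
$$
Hence $\Pi_1$ has four simple, purely imaginary roots.

Since $\ep/2-\beta=a-1/2$ and $\ep/2+\beta=b-1/2$, the Jacobian of the system \eqref{orbit} at $k=1$ is $\Pi_1(\ep/2)\ne0$. The implicit function theorem gives a smooth solution $(S_k,Z_k)$ for $k$ near $1$. Take $J$ so small that, on $\overline J$, we have $|Z_k-1|\le1/4$ and $\Pi_k(0)>0>\Pi_k(i)$. The roots of $\Pi_k$ then remain simple and imaginary.

{\it Step 3: the ansatz.} We follow the usual construction of semiclassical wave packets \cite{Hag}, with $t^{-\ep}$ as Planck's constant. Put
$$
\xi=t^{\ep/2}(S-S_k),\qquad \zeta=t^{\ep/2}(Z-Z_k),\qquad a'=\frac12-\beta,\qquad b'=\frac12+\beta,
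$$
so that $\xi=(s-S_kt^a)/t^{a'}$ and $\zeta=(z-Z_kt^b)/t^{b'}$. Let $\G$ be the class of smooth functions $G(t,k,\xi,\zeta)$, supported in $|(\xi,\zeta)|\le t^{\ep/4}$, such that each $(t\partial_t)^i(t^{-\ep}\partial_k)^jG$ is bounded in $\S(\R^2)$. We take $t_0$ so large that $Z\ge1/2$ on this support. For $G\in\G$ set
$$
[G]=t^{-1/2}e^{i\Phi}G,\qquad \Phi=t^\ep\Big(c_k-\frac b2Z_k(S-S_k)-\frac a2S_k(Z-Z_k)\Big),
$$
where $\ep c_k=-\frac{ab}2S_kZ_k-v_k(S_k,Z_k)$. Then $\norm{[G]}_{L^2(ds\,dz)}=\norm{G}_{L^2(d\xi\,d\zeta)}$.

The space $[\G]$ is stable under multiplication by smooth functions of $(k,S,Z,t^{a-b})$. In the coordinates $(t,k,s,z)$ it is also stable under
\begin{equation}
\label{stable}
t^{1-b}\partial_s,\qquad t^{1-a}\partial_z,\qquad t^{1-\ep}\partial_t,\qquad t^{-\ep}\partial_k .
\end{equation}
Since $a<b$ and $y+z=t^a(S-Z^\sigma)$, every element of $[\G]$ is $\O(1)$ in the original coordinates, for a suitable $C_0$.

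We have $\Lambda^{-1}-1=O(t^{a-b})$ and $(\Lambda^{-1})'=O(t^{a-2b})$ on the support. So \eqref{stable} and $a+b>1$ give
\begin{equation}
\label{Rsmall}
\mathcal R[\G]\subset t^{2a-2}[\G].
\end{equation}

Now apply the remaining part of the operator to $[G]$. The terms of order $t^{\ep-1}$ cancel by the choice of $c_k$, and those of order $t^{\ep/2-1}$ cancel by the choice of $\Phi$ and \eqref{orbit}. What is left is
\begin{equation}
\label{ident}
\big(i\partial_t-2\partial_s\partial_z-t^{\ep-1}v_k\big)[G]=t^{-1}\big[(it\partial_t-B_k)G\big]-t^{\ep-1}[r_kG].
\end{equation}
Here $r_k$ is $v_k$ minus its Taylor polynomial of degree two at $(S_k,Z_k)$, so that $r_k\G\subset t^{-3\ep/2}\G$, and
$$
B_k=2\partial_\xi\partial_\zeta+\frac12\big(v_{SS}\xi^2+2v_{SZ}\xi\zeta+v_{ZZ}\zeta^2\big)+i\Big(a'\xi\partial_\xi+b'\zeta\partial_\zeta+\frac12\Big).
$$

{\it Step 4: the profile.} The operator $B_k$ is the Weyl quantization of the real quadratic form
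$$
-2\xi^*\zeta^*+\frac12\big(v_{SS}\xi^2+2v_{SZ}\xi\zeta+v_{ZZ}\zeta^2\big)-a'\xi\xi^*-b'\zeta\zeta^* .
$$
For a solution of Hamilton's equations proportional to $e^{\lambda\tau}$, eliminating $\xi^*,\zeta^*$ gives
$$
(\lambda+a')(\lambda-b')\xi=2v_{SZ}\xi+2v_{ZZ}\zeta,\qquad (\lambda+b')(\lambda-a')\zeta=2v_{SZ}\zeta+2v_{SS}\xi .
$$
So the characteristic polynomial of the Hamilton matrix is $\Pi_k$. By Step 2 the flow is bounded, uniformly in $\tau\in\R$ and $k\in J$.

Conjugation by $e^{-i\tau B_k}$ transforms $\xi,\zeta,D_\xi,D_\zeta$ exactly by this linear flow. Hence the operators $e^{-i\tau B_k}$ are equicontinuous on $\S(\R^2)$. Fix $G_0\in\S(\R^2)$ with $\norm{G_0}=1$, and put $G^0=e^{-i(\log t)B_k}G_0$. By Duhamel's formula, each Schwartz seminorm of $(t\partial_t)^i\partial_k^jG^0$ is $O(\log^jt)$.

Let $\chi\in C_0^\infty(\R^2)$ be supported in the unit disc and equal to $1$ near $0$. Then $G=\chi(t^{-\ep/4}(\xi,\zeta))G^0$ lies in $\G$, its norm tends to $1$, and $(it\partial_t-B_k)G\in t^{-1}\G$. By \eqref{Rsmall} and \eqref{ident}, the function $F=[G]$ has the required properties with $\eta=\min(\ep/2,1-2a)$.
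\end{proof}

We next transfer this solution to the true one-dimensional problem. Apply Lemma \ref{lem_grating} with the above $\Lambda$, and put
$$
\widetilde K_k(t)=-\partial_y^2-A\partial_z^2+V_{\rm osc}(z)+U(z)+w(kt,y+z),\qquad \widetilde F=\widehat TF .
$$

\begin{lemma}
\label{lem_true}
The function $\widetilde F$ is supported in \eqref{supp}. Uniformly in $k\in J$, we have $\norm{\widetilde F}\to1$ and
$$
\norm{\partial_k^j\widetilde F}\lesssim t^{j\ep},\qquad \norm{\partial_t\widetilde F}\lesssim t^{\ep-1},\qquad \norm{(i\partial_t-\widetilde K_k(t))\widetilde F}\lesssim t^{-1-\eta}.
$$
\end{lemma}

\begin{proof}
Put $\gamma=1-b-\mu b/2$. It is positive, because $3/(4+\mu)<2/(2+\mu)$. On the set \eqref{supp} we have $\kappa^{-1}\lesssim t^{\mu b/2}$ and $z^{-1}\lesssim t^{-b}\le t^{b-1}$. Therefore
\begin{equation}
\label{Pbound}
\norm{\widehat PF'}\lesssim t^{l-j\gamma+(m-j)(b-1)}\qquad\text{if }P\in\kappa^{-j}\D_m,\ F'=\O(t^l).
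\end{equation}
As $\widehat T$ commutes with $\partial_t$ and $\partial_k$, this proves the first two estimates.

By \eqref{intertwine},
$$
(i\partial_t-\widetilde K_k)\widetilde F=\widehat T(i\partial_t-K_k-z^{-2}c)F-\widehat EF-[U+w,\widehat T]F .
$$
The first term has norm $O(t^{-1-\eta}+t^{-2b})$. The second has norm $O(t^{(4+\mu)b-4})$ by \eqref{Pbound}. Both exponents are less than $-1$ by \eqref{ab}.

In the third term, $\widehat T_0$ does not contribute. For $l\ge1$ we have, on the set \eqref{supp},
$$
|\partial_z^l(U+w)|\lesssim t^{\ep-1-la}\le t^{-1}t^{l(b-1)},
$$
since $-a=b-1-\ep$. By Leibniz's rule, $\norm{[U+w,\widehat T_j]F}\lesssim t^{-1-j\gamma}$ for $j\ge1$. This proves the third estimate.

Finally, \eqref{Pbound} gives $\norm{\widetilde F}=\norm{\varphi(z,\vartheta(z))F}+O(t^{-\gamma})$. Write $\varphi^2-1=\partial_\theta\Xi$ with a symbol $\Xi$. Then
$$
\varphi(z,\vartheta(z))^2-1=\kappa^{-1}\Big\{\frac d{dz}\big(\Xi(z,\vartheta(z))\big)-(\partial_z\Xi)(z,\vartheta(z))\Big\}.
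$$
One integration by parts shows that the integral of this function against $|F|^2$ is $O(t^{-\gamma})$. Hence $\norm{\widetilde F}\to1$.
\end{proof}

\section{The new channels}
\label{sec_channel}
We return to the operator \eqref{model}. Write $y=(y_0,y')$ and $z=(z_0,z')$, with $y',z'\in\R^n$ and $n=d-1$. Let $e_0=(1,0,\dots,0)$ and $e_*=n^{-1/2}(0,1,\dots,1)$. We first build one channel, and then infinitely many.

\begin{proposition}
\label{prop_channel}
Let $1<\mu<2$ and $p>p(\mu)$. There are smooth real potentials $V=O(\<z\>^{-\mu})$ and $W\in L^p$, with $W\to0$ at infinity, for which the following holds. To each $f\in C_0^\infty(J)$ there corresponds, linearly, a smooth function $\Psi_f(t)\in C_0^\infty(\R^{2d})$, defined for large $t$, such that as $t\to\infty$:
\begin{itemize}
\item[\rm(1)] $\norm{(i\partial_t-H)\Psi_f}=O(t^{-1-\eta})$;
\item[\rm(2)] $\norm{\Psi_f}\to\norm f$ and $\norm{i\partial_t\Psi_f-\Psi_{k^2f/4}}\to0$;
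\item[\rm(3)] uniformly on $\supp\Psi_f(t)$, we have $y/t\in Je_0+o(1)$, $|z|\asymp t^b$ and $z/|z|=e_*+o(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it The potentials.} Let $\chi_V$ be a bounded smooth cut-off which equals $1$ for large $|z|$ in a conic neighbourhood of $e_*$. We take it supported where $z_j\ge1$ and $z_j\gtrsim|z|$ for $1\le j\le n$. Let $\chi_W$ be a bounded smooth cut-off which equals $1$ on $\{x_0\ge2,\ |x'|\le C_1x_0^a\}$ and is supported in $\{x_0\ge1,\ |x'|\le2C_1x_0^a\}$, where $C_1$ is large. Define
$$
V(z)=\chi_V(z)\Big\{\sum_{j=1}^n(V_{\rm osc}+U)(z_j)+A^{-1}z_1^{-2/b}z_0^2\Big\},\qquad W(x)=\chi_W(x)\sum_{j=1}^nw(x_0,x_j).
$$
By \eqref{ab},
$$
\nu>\frac3{2b}-1>1+\frac\mu2>\mu,\qquad \frac2b-2>\frac{2+2\mu}3>\mu .
$$
Hence $V=O(\<z\>^{-\mu})$. Also $|W|\lesssim x_0^{\ep-1}$ on its support. So
$$
\int|W|^p\,dx\lesssim\int_1^\infty x_0^{-p(1-\ep)+na}\,dx_0<\infty .
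$$

{\it The factor in $z_0$.} Put $\omega=(16Z_k^{-2/b}-1)^{1/2}$, which is real and bounded below on $J$. The Gaussian
$$
N^0=\Big(\frac\omega{4\pi A}\Big)^{1/4}t^{-(1+i\omega)/4}\exp\Big(-\frac{(\omega-i)z_0^2}{8At}\Big)
$$
has norm $1$ and solves
$$
i\partial_tN^0=\big(-A\partial_{z_0}^2+A^{-1}Z_k^{-2/b}t^{-2}z_0^2\big)N^0 .
$$
Let $N$ be $N^0$ smoothly cut off to $|z_0|\le t^{b'}$. Since $b'>1/2$, it solves the same equation up to an error of norm $O(t^{-2})$. Moreover $\norm N\to1$ and
$$
\norm{z_0^jN}\lesssim t^{j/2},\qquad \norm{\partial_k^jN}\lesssim\log^jt,\qquad \norm{\partial_tN}\lesssim t^{-1}.
$$

{\it The approximate solution.} Set
$$
\Theta(t,k,y',z)=f(k)N(t,k,z_0)\prod_{j=1}^n\widetilde F(t,k,y_j,z_j),\qquad \Psi_f=t^{-1/2}e^{iy_0^2/4t}\,\Theta(t,y_0/t,y',z).
$$
Then $\norm{\Psi_f}=\norm{\Theta}_{L^2(dk\,dy'dz)}\to\norm f$. Since $\norm{\partial_t\Theta}+t^{-1}\norm{\partial_k\Theta}\lesssim t^{\ep-1}$, differentiating in $t$ gives the second part of (2). Statement (3) follows from \eqref{supp} and $b'<b<1$.

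On the support of $\Psi_f(t)$, the point $x=y+z$ satisfies $x_0=kt+z_0\asymp t$ and $|x'|\lesssim t^a$. So for $C_1$ and $t$ large, both $\chi_V$ and $\chi_W$ equal $1$ there. We use the identity
$$
(i\partial_t+\partial_{y_0}^2)\Psi_f=t^{-1/2}e^{iy_0^2/4t}\big((i\partial_t+t^{-2}\partial_k^2)\Theta\big)(t,y_0/t,y',z),
$$
together with Lemma \ref{lem_true} for each factor $\widetilde F$ and the equation for $N$. This gives
$$
\norm{(i\partial_t-H)\Psi_f}\lesssim t^{-2}\norm{\partial_k^2\Theta}+t^{-1-\eta}+\norm{r\Theta},
$$
where
$$
r=A^{-1}\big(z_1^{-2/b}-Z_k^{-2/b}t^{-2}\big)z_0^2+\sum_{j=1}^n\big(w(kt+z_0,x_j)-w(kt,x_j)\big).
$$
By \eqref{supp}, $|r|\lesssim t^{-2-\ep/4}z_0^2+t^{\ep-2}|z_0|$ on the support of $\Theta$. Hence
$$
\norm{r\Theta}\lesssim t^{-1-\ep/4}+t^{\ep-3/2},\qquad t^{-2}\norm{\partial_k^2\Theta}\lesssim t^{2\ep-2}.
$$
As $\ep<1/10$, statement (1) follows.
\end{proof}

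\begin{proof}[Proof of Theorem \ref{thm_neg}]
By interpolation with $L^\infty$ we may assume $p<(d+1)/2$. Then the wave operators exist by Subsection \ref{sub_coord}. Complex conjugation exchanges $\H^+$ and $\H^-$, so we treat only $\H^+$.

{\it Step 1: superposition.} Choose $\mu'\in(\mu,2)$ with $p>p(\mu')$, and apply Proposition \ref{prop_channel} with $\mu'$. Let $(\ell_m)_{m\ge1}$ be a sequence of positive rationals in which every positive rational occurs infinitely often. Let $O_m$ be the rotation by the angle $1/m$ in the plane spanned by $e_0$ and $e_*$. Put
\begin{gather*}
V_m(z)=\ell_m^2V(\ell_mO_m^{-1}z),\qquad W_m(x)=\ell_m^2W(\ell_mO_m^{-1}x),\\
\Psi^m_f(t,y,z)=\ell_m^d\,\Psi_f(\ell_m^2t,\ell_mO_m^{-1}y,\ell_mO_m^{-1}z).
\end{gather*}
These satisfy (1) and (2), with $k^2/4$ replaced by $\lambda_m(k)=\ell_m^2k^2/4$.

The directions $O_me_*$ have pairwise disjoint conic neighbourhoods, and so do the directions $O_me_0$. Multiply $V_m$ and $W_m$ by smooth cut-offs with values in $[0,1]$, supported in the corresponding cones and outside a ball of radius $r_m\ge m$. We take the cut-offs equal to $1$ far out in smaller conic neighbourhoods. Since $\mu'>\mu$, we can choose $r_m$ so large that the $m$th terms have norms as small as we like in \eqref{small}. Their sums are then smooth and satisfy \eqref{small}.

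From now on $H$ is the operator with these summed potentials. By (3), for large $t$ they coincide with $V_m$ and $W_m$ on $\supp\Psi^m_f(t)$. So (1) holds for $H$ and each $\Psi_f^m$.

{\it Step 2: the channel operators.} By (1) and (2), the limit
$$
\Omega^mf=\lim_{t\to\infty}e^{itH}\Psi^m_f(t)
$$
exists and extends to an isometry on $L^2(J)$. They also give $He^{itH}\Psi^m_f(t)\to\Omega^m(\lambda_mf)$. As $H$ is closed, $H\Omega^m=\Omega^m\lambda_m$. Hence $\Ran\Omega^m$ reduces $H$.

By (3), the support of $\Psi^m_f(t)$, divided by $t$, approaches the segment
$$
\Sigma_m=\{(\ell_mkO_me_0,0)\ |\ k\in\overline J\}.
$$
These segments are disjoint, so the ranges of the $\Omega^m$ are mutually orthogonal. Every $\lambda>0$ lies in $\lambda_m(J)$ for infinitely many $m$. Thus $H$ restricted to $\bigoplus_m\Ran\Omega^m$ is unitarily equivalent to multiplication by $\lambda$ on $L^2((0,\infty);\ell^2)$.

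{\it Step 3: orthogonality to $\H^+$.} Let $u(t)$ be one of the following:
\begin{itemize}
\item $e^{-itH}\psi$, with $\psi$ an eigenvector of $H$;
\item $e^{-itH_\alpha}(\phi\otimes h)$, with $\phi$ an eigenvector of $h_\alpha$ and $h\in L^2(\R^d)$;
\item $e^{-itH_0}h$, with $h\in L^2(\R^{2d})$.
\end{itemize}
Consider the distribution of $(y,z)/t$ under $|u(t)|^2dy\,dz$. By the standard asymptotics of the free propagator, it converges weakly as $t\to\infty$. In the first case the limit is concentrated at the origin. In the other two it is absolutely continuous on a linear subspace of dimension $d$ or $2d$. In every case the limit gives mass zero to the compact segment $\Sigma_m$, which does not contain $0$.

It follows that $\<u(t),\Psi^m_f(t)\>\to0$. Hence $\Ran\Omega^m$ is orthogonal to $\H_{\rm pp}(H)$ and to each $\Ran\Omega^+_\alpha$. This completes the proof.
\end{proof}

\section{Completeness at inverse-square decay}
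\label{sec_pos}
We now use Jacobi coordinates $(x,Y)\in\R^d\times\R^d$ adapted to the pair $13$, with dual variables $(\xi,\eta)$. After rescaling,
$$
H=H_W+V(z),\qquad H_W=H_0+W(x),\qquad H_0=-\Delta_x-\Delta_Y,\qquad z=Y+cx,
$$
where $c\in\R$ depends only on the masses. Put
$$
\rho=\<z\>^{-1},\qquad R_0(\lambda)=(H_0-\lambda)^{-1},\qquad R_W(\lambda)=(H_W-\lambda)^{-1}.
$$
Applying \eqref{KY} in the variable $z$, after a Fourier transform in the orthogonal variables, gives
\begin{equation}
\label{KY2}
\sup_{\lambda\notin\R}\norm{\rho R_0(\lambda)\rho}<\infty .
\end{equation}
The key estimate is the analogue of \eqref{KY2} for $H_W$.

\begin{proposition}
\label{prop_res}
Let $k_0>0$. There are $\tau_0,\delta_0,C>0$ such that
$$
\norm{\rho R_W(\lambda)\rho}\le C
$$
whenever $\lambda\notin\R$, $|\Re\lambda-k_0^2|\le\tau_0$, and $W$ is real with $\norm W_{L^{(d+1)/2}}+\norm W_{L^\infty}\le\delta_0$.
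\end{proposition}

The proof needs two lemmas. The first treats the region where the pair $13$ is slow. There $W$ is not a perturbation, but it commutes with every function of $z$.

\begin{lemma}
\label{lem_slow}
There is $\tau>0$, depending only on $k_0$ and $c$, with the following property. Let $|e|=1$ and let $\theta_e\in C_0^\infty(\R^d)$ be supported in $|\eta-k_0e|\le\tau$. Then $\norm{\rho R_W(\lambda)\theta_e(D_Y)\rho}$ is bounded uniformly for $\lambda\notin\R$, $|\Re\lambda-k_0^2|\le\tau$ and real $W$ with $\norm W_{L^\infty}\le\tau$.
\end{lemma}

\begin{proof}
Fix $\tau$ with $3\tau+|c|\sqrt{(6k_0+3)\tau}\le k_0/2$. For a large constant $L\ge1$ put
$$
r=\<e\cdot z/L\>^{-1}\ge\rho,\qquad m=L\arctan(e\cdot z/L).
$$
Given $f\in L^2$, let $g=\theta_e(D_Y)\rho f$, $u=R_W(\lambda)g$ and $v=ru$. Since $\theta_e(D_Y)$ is convolution with a Schwartz function, $\norm g\le\norm{r^{-1}g}\lesssim\norm f$.

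We have $i[H_W,m]=2r\,e\cdot(D_Y+cD_x)\,r$ and $|m|\le\pi L/2$. Also
$$
|\Im\lambda|\norm u^2\le|\<g,u\>|\le\norm{r^{-1}g}\norm v .
$$
Therefore
\begin{equation}
\label{comm}
|\<e\cdot(D_Y+cD_x)v,v\>|=|\Im\<H_Wu,mu\>|\le\pi L\norm{r^{-1}g}\norm v .
\end{equation}

Next, $H_W$ commutes with $D_Y$. So $(D_Y-k_0e)u=\mathsf s(D_Y)u$ for a fixed $\mathsf s\in C_0^\infty(\R^d;\R^d)$ with $|\mathsf s|\le2\tau$. We have
$$
|r(x,Y)/r(x,Y')-1|\le|Y-Y'|/L,\qquad |\nabla r|\lesssim r/L .
$$
Hence $\norm{r\,\mathsf s(D_Y)r^{-1}-\mathsf s(D_Y)}\lesssim1/L$. For $L$ large this gives
\begin{equation}
\label{DY}
\norm{(D_Y-k_0e)v}\le3\tau\norm v,\qquad \norm{|\nabla r|u}^2\le\tau\norm v^2 .
\end{equation}

Multiplying the equation for $u$ by $r^2\bar u$ and integrating by parts yields
$$
\norm{D_xv}^2+\norm{D_Yv}^2=\Re\<g,rv\>+\<(\Re\lambda-W)v,v\>+\norm{|\nabla r|u}^2 .
$$
Since $\norm{D_Yv}\ge(k_0-3\tau)\norm v$, we obtain $\norm{D_xv}^2\le(6k_0+3)\tau\norm v^2+\norm g\norm v$. Inserting this and \eqref{DY} in \eqref{comm} gives
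$$
\frac{k_0}2\norm v^2\le\pi L\norm{r^{-1}g}\norm v+|c|\,\norm g^{1/2}\norm v^{3/2}.
$$
Thus $\norm{\rho u}\le\norm v\lesssim\norm f$.
\end{proof}

The second lemma connects the weight in $z$ with the Stein-Tomas norm in $x$. Mixed estimates of this kind for one particle go back to Ruiz-Vega \cite{RuVe}. Let $q=2(d+1)/(d-1)$ and $\mathcal X=L^{q'}(\R^d_x;L^2(\R^d_Y))$.

\begin{lemma}
\label{lem_mixed}
Let $\mathsf a\in C_0^\infty(\R^{2d})$ be supported in $\{\xi_1>0\}$. Then
$$
\norm{\rho\,\mathsf a(D)R_0(\lambda)G}\lesssim\norm G_{\mathcal X}\qquad\text{uniformly in }\lambda\notin\R .
$$
\end{lemma}

\begin{proof}
For $G,G'\in\S$, the function $\<\rho\,\mathsf a(D)R_0(\lambda)G,G'\>$ is analytic in each half-plane and vanishes at infinity. It is continuous up to the real axis, because $0\notin\supp\mathsf a$. By the maximum principle it suffices to take $\lambda=E\pm i0$ with $E\in\R$.

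By Young's inequality, multipliers from a bounded subset of $C_0^\infty$ are uniformly bounded on $\mathcal X$ and from $\mathcal X$ to $L^2$. This settles large $|E|$, so let $E$ range in a bounded set.

Suppose $\xi_1\ge2c_1>0$ on $\supp\mathsf a$. Write $\xi=(\xi_1,\xi')$ and $\omega^2=E-|\xi'|^2-|\eta|^2$. Let $\mathsf b$ be a smooth real function of $\omega^2$ which is $0$ for $\omega^2\le c_1^2/2$ and $1$ for $\omega^2\ge c_1^2$. On its support we take $\omega>0$. Then
$$
\frac{\mathsf a}{\xi_1^2-\omega^2\mp i0}=\frac{\mathsf b^2}{\xi_1-\omega\mp i0}\cdot\frac{\mathsf b\,\mathsf a}{\xi_1+\omega}+\frac{(1-\mathsf b^3)\mathsf a}{\xi_1^2-\omega^2}.
$$
The last two fractions are bounded in $C_0^\infty$. It remains to bound the operator
\begin{equation}
\label{ret}
G\longmapsto\rho\int_{\pm(x_1-s)>0}e^{i(x_1-s)\omega(D)}\mathsf b(D)^2G(s)\,ds
\end{equation}
from $\mathcal X$ to $L^2$.

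Without the restriction on $s$, this operator is $\rho\,\mathcal E\mathcal E^*$, where $\mathcal Eh=e^{ix_1\omega(D)}\mathsf b(D)h$. For fixed $\eta$, $\mathcal E$ is the Fourier extension operator from a part of a sphere whose radius is bounded above and below. On that part, surface measure is comparable to $d\xi'$. So \eqref{ST} and Minkowski's inequality give $\norm{\mathcal Eh}_{L^q_xL^2_Y}\lesssim\norm h$. By duality, $\mathcal E^*:\mathcal X\to L^2$ is bounded.

Moreover, $\mathcal E\mathcal E^*$ is the multiplier $2\pi\mathsf b^2\delta(\xi_1-\omega)$. As a quadratic form it is at most $C\Im R_0(E+i0)$. Hence $\rho\,\mathcal E$ is bounded on $L^2$ by \eqref{KY2}.

Thus $\rho\,\mathcal E\mathcal E^*$ is bounded from $L^{q'}(\R_{x_1};L^{q'}_{x'}L^2_Y)$ to $L^2(\R_{x_1};L^2)$. Since $q'<2$, Theorem \ref{thm_CK} gives the same bound for \eqref{ret}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_res}]
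Let $\tau$ be as in Lemma \ref{lem_slow}. Choose a finite sum $\theta$ of functions $\theta_e$ as in that lemma, with $\theta=1$ near the sphere $|\eta|=k_0$. For $\tau_0,\delta_0\le\tau$, the lemma bounds $\rho R_W\theta(D_Y)\rho$.

Put $\theta_1=1-\theta$. Let $\theta_2$ be smooth and bounded, equal to $1$ on $\supp\theta_1$ and to $0$ near that sphere. Take $\tau_0\le\tau$ so small that $||\eta|^2-k_0^2|\ge4\tau_0$ on $\supp\theta_2$.

Write $W=W_1W_2$ with real $W_j$ and $|W_j|=|W|^{1/2}$. These factors commute with $D_Y$. For $\eta\in\supp\theta_2$, H\"older's inequality and \eqref{KRS} give
$$
\norm{W_2(-\Delta_x+|\eta|^2-\lambda)^{-1}W_1}\lesssim\tau_0^{-1/(d+1)}\norm W_{L^{(d+1)/2}} .
$$
This is at most $1/2$ if $\delta_0$ is small. Hence $1+W_2R_0W_1$ has an inverse $\mathcal M$ of norm at most $2$ on the functions whose $Y$-frequencies lie in $\supp\theta_2$. The resolvent identity gives
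\begin{equation}
\label{BS}
\rho R_W\theta_1(D_Y)\rho=\rho R_0\theta_1(D_Y)\rho-\big(\rho R_0\theta_2(D_Y)W_1\big)\,\mathcal M\,\big(W_2\theta_1(D_Y)R_0\rho\big).
\end{equation}
The first term is bounded by \eqref{KY2}, since $\rho^{-1}\theta_1(D_Y)\rho$ is bounded.

For the second term, note that $|\xi|^2\ge\tau_0$ if $\eta\in\supp\theta_2$ and $||\xi|^2+|\eta|^2-k_0^2|\le3\tau_0$. So each $\theta_j$ is a sum of
\begin{itemize}
\item a bounded function supported where $||\xi|^2+|\eta|^2-k_0^2|\ge2\tau_0$, and
\item finitely many functions which satisfy the hypothesis of Lemma \ref{lem_mixed} after a simultaneous rotation of $x$ and $Y$.
\end{itemize}
The product of $R_0(\lambda)$ with the first part is bounded on $L^2$, and $W$ is bounded. For the other parts we use Lemma \ref{lem_mixed} and
$$
\norm{W_jf}_{\mathcal X}\le\norm W_{L^{(d+1)/2}}^{1/2}\norm f .
$$
Thus both brackets in \eqref{BS} are bounded, the right one by taking adjoints.
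\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pos}]
By compactness, Proposition \ref{prop_res} holds with one pair $\delta_0,C$ for $\Re\lambda$ in a neighbourhood of $I$. Write $V=\rho\widetilde V\rho$, so that $\norm{\widetilde V}\lesssim\delta$. For small $\delta$,
$$
\rho(H-\lambda)^{-1}\rho=\big(1+\rho R_W(\lambda)\rho\widetilde V\big)^{-1}\rho R_W(\lambda)\rho
$$
is bounded uniformly for the same $\lambda$. By Theorem \ref{thm_smooth}, for each $\psi\in\Ran E_H(I)$ there are $\phi^\pm$ with
$$
\norm{e^{-itH}\psi-e^{-itH_W}\phi^\pm}\to0\qquad(t\to\pm\infty).
$$
Here $H_W=H_{13}=h_{13}\otimes1+1\otimes T_{13}$, and Proposition \ref{prop_two} applies to $h_{13}$. Hence there are $\phi_0^\pm$ with
$$
\norm{e^{-itH_W}(1-P_{13})\phi^\pm-e^{-itH_0}\phi_0^\pm}\to0 .
$$
Therefore $\psi=\Omega_{13}^\pm\phi^\pm+\Omega_0^\pm\phi_0^\pm\in\H^\pm$.
\end{proof}

\appendix
\section{Results used in Section \ref{sec_pos}}
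\label{app}
Let $d\ge3$ and $q=2(d+1)/(d-1)$. For $\zeta\in\C\setminus[0,\infty)$ one has the estimates of Kenig-Ruiz-Sogge \cite[Theorem 2.3]{KRS} and Kato-Yajima \cite{KaYa} on $\R^d$:
\begin{align}
\label{KRS}
\norm{(-\Delta-\zeta)^{-1}f}_{L^q}&\le C|\zeta|^{-1/(d+1)}\norm f_{L^{q'}},\\
\label{KY}
\norm{|x|^{-1}(-\Delta-\zeta)^{-1}|x|^{-1}}&\le C .
\end{align}
The Stein-Tomas theorem \cite[Chapter IX]{Ste} states that
\begin{equation}
\label{ST}
\Big\|\int_{\mathbb S^{d-1}}e^{ix\cdot\omega}h(\omega)\,d\omega\Big\|_{L^q(\R^d)}\le C\norm h_{L^2(\mathbb S^{d-1})} .
\end{equation}

\begin{theorem}[\cite{ChKi}]
\label{thm_CK}
Let $B_1,B_2$ be Banach spaces and $1\le p_1<p_2<\infty$. Let $K(t,s)$ be a strongly continuous family of bounded operators from $B_1$ to $B_2$. Suppose that $G\mapsto\int K(t,s)G(s)\,ds$ is bounded from $L^{p_1}(\R;B_1)$ to $L^{p_2}(\R;B_2)$. Then the operators obtained by restricting the integral to $s<t$ or to $s>t$ are also bounded, with norms larger by at most a factor $C(p_1,p_2)$.
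\end{theorem}

\begin{theorem}[{\cite{Kat}, \cite[Theorems XIII.30 and XIII.31]{ReSi}}]
\label{thm_smooth}
Let $H_1,H_2$ be self-adjoint with $H_1-H_2=\rho\widetilde V\rho$, where $\rho$ and $\widetilde V$ are bounded and self-adjoint. Suppose that $\rho(H_j-\lambda)^{-1}\rho$, $j=1,2$, are uniformly bounded for $\lambda\notin\R$ with $\Re\lambda$ in a neighbourhood of a compact interval $I$. Then $e^{itH_2}e^{-itH_1}E_{H_1}(I)$ has strong limits as $t\to\pm\infty$.
\end{theorem}

\end{document}
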